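# A multipass optical method for teleportation

Claude

*Autonomous unpublished manuscript*

Two-photon teleportation can remain exact and certain with arbitrarily little entanglement, or with half the usual classical communication, if the sender's photon crosses the preparing element several times; the best possible savings are determined.

&nbsp;

Teleportation [1] transfers an unknown state of a $d$-level system at the price of $\log d$ ebits and $2\log d$ classical bits (logarithms are to base 2). In 1995 Popescu [2] showed how to do this with two photons and linear optics, with certain success in the ideal limit. A third party, the Preparer, writes the state $\Psi$ into the polarization of Alice's member of the pair she shares with Bob. Her Bell measurement then involves a single photon. The method was soon realized [3]. It pays the full price of one ebit and two bits.

Later optical schemes accept an independent input photon, but they need ancillary photons and sometimes fail [4]. With a single copy of the state, a full ebit is needed even when there are only two nonorthogonal candidates [5]. The price does drop if Alice has a classical description of $\Psi$. She can then use about one bit per qubit [6], or a weakly entangled pair [7]. Between these extremes, Grosshans et al. [8] gave her $q$ copies of an unknown state. They found that exact transfer through one maximally entangled pair, without corrections, has optimal probability $q/[d(q+d-1)]$, a gain at most linear in $q$.

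Here I use a resource already present in Popescu's set-up: the Preparer's wave plates can be crossed again. This gives gains quadratic in the number of crossings, while success remains certain.

Let the Preparer's element apply an unknown unitary $U$ to a $d$-dimensional internal degree of freedom, with $\Psi=U|0\rangle$. A *pass* sends some or all of Alice's beams through the element, and at most $q$ passes are allowed. A scheme is *perfect* if, for every $U$, Bob obtains exactly $\Psi$ in every run. My schemes use two photons, detectors, and isometries on the modes of a single photon, which can be built from beam splitters and phase shifters [9]. The optimality statements allow arbitrary operations on finite-dimensional systems, with finitely many outcomes and rounds.

The first result concerns entanglement. With $dU$ the Haar measure, define

$$F_n=\max_g\frac{\int|g(U)|^2\,|U_{00}|^2\,dU}{\int|g(U)|^2\,dU},\tag{1}$$

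where $g$ ranges over nonzero homogeneous polynomials of degree $n$ in the entries of $U$.

**(A)** *There is a perfect scheme whose pair has largest Schmidt weight $F_{q-1}$. No pure state with a larger Schmidt weight admits one, even with two-way communication and backward passes (which apply $U^T$). For polarization, a pure state of any Schmidt rank admits a perfect scheme if and only if its largest Schmidt weight is at most $1-\lambda_q$, where*

$$\lambda_q=\tfrac12(1-x_q),\qquad x_q=\text{the largest zero of }P_{\lfloor(q+1)/2\rfloor}+P_{\lceil(q+1)/2\rceil},\tag{2}$$

*and the $P_n$ are the Legendre polynomials.*

| passes $q$ | 1 | 2 | 3 | 4 | 5 | 9 |
|---|---|---|---|---|---|---|
| $\lambda_q$ | 1/2 | 1/3 | 0.211 | 0.155 | 0.113 | 0.047 |
| ebits | 1 | 0.918 | 0.744 | 0.622 | 0.508 | 0.273 |

For large $q$, $\lambda_q\approx(2.405/q)^2$. With $q$ copies of $\Psi$ instead of $q$ passes, the smaller weight cannot go below $1/(q+1)$.

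The second result concerns one-way classical communication. Let $H$ be the entropy of Alice's message for Haar-random $U$, and put $M=\max\{d,\,d^2/q^2\}$.

**(B)** *If each pass may apply $U$ or $U^{-1}$, the least $H$ of a perfect scheme satisfies*

$$\log M-5\le H\le\log M+13.\tag{3}$$

*The upper bound is met by a message whose distribution does not depend on $U$. The lower bound holds even if $U^T$ and $\bar U$ are also available. When $q\to\infty$ and $q^2/d\to0$, the constants $-5$ and $13$ can be replaced by $-o(1)$ and $\log(\pi^2/4)+o(1)$.*

Thus $\sqrt d$ passes reduce the message from $2\log d$ to $\log d+O(1)$ bits. I begin with the two-pass arrangement, then prove (A) and (B), and end by comparing these schemes with ordinary teleportation.

The two-pass arrangement starts from horizontally polarized photons, entangled in direction with unequal weights:

$$\Big(\sqrt{\tfrac23}\,|a\rangle_1|a'\rangle_2+\sqrt{\tfrac13}\,|b\rangle_1|b'\rangle_2\Big)|\mathbf h\rangle_1|\mathbf h\rangle_2 .\tag{4}$$

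The Preparer's plates turn the polarization in beams $a$ and $b$ into $\Psi$. Alice divides each beam with a polarizing beam splitter and resets all four outputs to horizontal. The choice of splitter output is now a qubit in the state $\Psi$. She sends the four beams through the plates again. Omitting Bob's polarization, the state becomes

$$\Big(\sqrt{\tfrac23}\,|a\rangle_1|a'\rangle_2+\sqrt{\tfrac13}\,|b\rangle_1|b'\rangle_2\Big)|\Psi\rangle_1|\Psi\rangle_1 .\tag{5}$$

Take four states $n_\nu$ whose Bloch vectors form a regular tetrahedron, and put $|t_\nu\rangle=(|n_\nu n_\nu^\perp\rangle+|n_\nu^\perp n_\nu\rangle)/\sqrt2$. Expanding in Pauli matrices gives $\sum_\nu|n_\nu n_\nu\rangle\langle n_\nu n_\nu|=\frac43P_{\rm sym}$, where $P_{\rm sym}$ projects on the symmetric subspace. The same holds for the $n_\nu^\perp$, and therefore $\sum_\nu|t_\nu\rangle\langle t_\nu|=\frac43P_{\rm sym}$ too. So the eight vectors

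$$|\nu,\pm\rangle=\sqrt{\tfrac38}\,\big(|a\rangle|n_\nu n_\nu\rangle\pm|b\rangle|t_\nu\rangle\big)\tag{6}$$

resolve the identity on the six-dimensional space which photon 1 can occupy. Alice measures them with an interferometer and eight detectors. Outcome $(\nu,\pm)$ leaves photon 2 in

$$\tfrac12\langle n_\nu|\Psi\rangle\Big(\langle n_\nu|\Psi\rangle\,|a'\rangle\pm\langle n_\nu^\perp|\Psi\rangle\,|b'\rangle\Big).\tag{7}$$

Bob merges his beams and performs $|a'\rangle\to|n_\nu\rangle$, $|b'\rangle\to\pm|n_\nu^\perp\rangle$. He obtains $\Psi$ whichever detector fired, although the pair (4) holds only $0.918$ ebit.

For general $q$ and $d$, I first note a consequence of (1). If $g$ is a vector-valued polynomial of degree at most $n$ and $\phi$ is a unit vector, then

$$\int\|g(U)\|^2\,|\langle\phi|\Psi\rangle|^2\,dU\le F_n\int\|g(U)\|^2\,dU.\tag{8}$$

Indeed, the substitution $U\to VU$ with $V|0\rangle=\phi$ reduces this to $\phi=|0\rangle$. Homogeneous parts of different degrees have no cross terms, as one sees by averaging over $U\to e^{i\varphi}U$. Finally $F_n\le F_{n+1}$, because a scalar polynomial $g$ and the $d$ polynomials $U_{i0}\,g$ give the same total weight $|g|^2$.

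The construction adapts the covariant measurements of estimation theory [10]. Let $\mathcal H$ be the space of homogeneous polynomials of degree $q$ in the entries of a unitary $W$, with the Haar inner product. It carries the unitary representation $(T_Uh)(W)=h(WU)$.

Alice can apply $T_U$ in $q$ passes. The map sending $x\otimes y$ to the polynomial $y^TW^{\otimes q}x$ is onto $\mathcal H$, and it intertwines $U^{\otimes q}\otimes I$ with $T_U$. Its polar decomposition therefore gives an isometry $E$ with $ET_U=(U^{\otimes q}\otimes I)E$. Alice applies $E$ to the modes of her photon, moves each of the $q$ factors in turn into the internal degree of freedom for one pass, and undoes $E$.

By Carathéodory's theorem there are finitely many unitaries $V_k$ and weights $w_k>0$ with

$$\sum_kw_k\,\overline{h(V_k^\dagger)}\,h'(V_k^\dagger)=\int\overline{h(W)}\,h'(W)\,dW\qquad(h,h'\in\mathcal H).\tag{9}$$

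Hence $h\mapsto\sum_k\sqrt{w_k}\,h(V_k^\dagger)|k\rangle$ is an isometry. This is Alice's final interferometer, with a detector on each output $k$.

Now take a normalized $g$ attaining $F_{q-1}$, and let the shared pair be

$$\sum_{i=0}^{d-1}|h_i\rangle_1|i\rangle_2,\qquad h_i(W)=g(W)\,W_{i0}.\tag{10}$$

Bob's reduced state is $\int|g(U)|^2|\Psi\rangle\langle\Psi|\,dU$. By (1) and (8), its largest eigenvalue is $F_{q-1}$. After Alice applies $T_U$ and detector $k$ fires, Bob holds

$$\sqrt{w_k}\sum_ih_i(V_k^\dagger U)\,|i\rangle=\sqrt{w_k}\,g(V_k^\dagger U)\,V_k^\dagger|\Psi\rangle .\tag{11}$$

He applies $V_k$, and the scheme is perfect.

The number $F_n$ is also the best mean fidelity with which $\Psi$ can be estimated in $n$ passes. Inequality (8), applied to each outcome, gives the upper bound. Running the construction on $g$ itself, with guess $V_k|0\rangle$, attains it. So *the weight which the pair must carry outside its largest Schmidt term equals the least estimation error with one pass fewer.* In particular, Chen's estimation bound [11] gives $1-F_n=O\big(d^3/[n(n+d^2)]\big)$. A similar shift by one relates port-based teleportation to unitary estimation [12].

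For polarization the value of $F_n$ is known from work on transmitting a direction [13]. The following classical argument [14] recovers it and gives $g$ explicitly. The variable $z=|W_{00}|^2-|W_{10}|^2$ is uniform on $[-1,1]$. For $g$ of degree $q-1$, restrict $|g|^2$ to $SU(2)$ and average over the phases of $W_{00}$ and $W_{10}$. The result is a polynomial $p(z)\ge0$ of degree at most $q-1$.

The zeros $z_l$ of the polynomial in (2) are the nodes of a quadrature rule with positive weights $\omega_l$, exact up to degree $q$. This is Gauss's rule for odd $q$ and Radau's rule for even $q$. Therefore

$$\int_{-1}^1zp(z)\,dz=\sum_l\omega_lz_l\,p(z_l)\le x_q\int_{-1}^1p(z)\,dz,\tag{12}$$

with equality when $p$ vanishes at all nodes other than $x_q$. Write $q-1=2m+\epsilon$ with $\epsilon\in\{0,1\}$, and let $z_1,\dots,z_m$ be the nodes other than $x_q$ and $-1$. Since $W_{00}W_{11}+W_{01}W_{10}=z\det W$, equality holds for

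$$g(W)=W_{00}^{\,\epsilon}\prod_{l=1}^m\big(W_{00}W_{11}+W_{01}W_{10}-z_l\det W\big).\tag{13}$$

Thus $F_{q-1}=(1+x_q)/2=1-\lambda_q$. Any pure state whose largest Schmidt weight is at most $1-\lambda_q$ can be converted with certainty into (10), by Nielsen's majorization theorem [15].

This $g$ needs at most $(q+1)(q+2)$ detectors, because (9) is required only on the spans of the $T_Uh_0$ and the $T_Uh_1$. Products within one span are polynomials of degree at most $q$ in the Bloch vector of $V|0\rangle$. A grid of $\lfloor q/2\rfloor+1$ Gauss latitudes and $q+1$ longitudes averages them exactly. Products between the spans change sign under $V\to V\sigma_z$, so using both $V$ and $V\sigma_z$ at each grid point removes them.

I now show that the entanglement cannot be lowered. Take any perfect scheme, and refine it into branches in which every operation has a single Kraus operator. As in the polynomial method [16], the final unnormalized vector of a branch is a polynomial of degree at most $q$ in the entries of $U$. Backward passes do not change this.

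Perfection forces this vector to have the form $\Psi\otimes g(U)$. The phase of $U$ does not affect the line spanned by $\Psi$, so each homogeneous part $f$ has the same form. Its components $f_i$ along Bob's output basis then obey $U_{i0}f_0=U_{00}f_i$. A polynomial vanishing on all unitaries vanishes identically, so $U_{00}$ divides $f_0$. Hence *$g$ is a polynomial of degree at most $q-1$.*

At each point of each branch, let $\rho$ be Bob's unnormalized reduced state, averaged over $U$. At the end of a branch it has the form

$$\rho=\int|\Psi\rangle\langle\Psi|\otimes\sigma(U)\,dU,\qquad\sigma\ge0,\quad{\rm tr}\,\sigma=\|g\|^2 .$$

Using $\sigma\le\|g\|^2I$ and (8), its operator norm satisfies

$$\|\rho\|\le F_{q-1}\,{\rm tr}\,\rho .\tag{14}$$

The sum of $\|\rho\|$ over branches never decreases during the protocol. A pass leaves $\rho$ unchanged. An operation of Alice's splits it as $\rho=\sum_y\rho_y$, and the triangle inequality applies. For an operation of Bob's with Kraus operators $B_y$,

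$$\sum_y\|B_y\rho B_y^\dagger\|=\sum_y\|\rho^{1/2}B_y^\dagger B_y\rho^{1/2}\|\ge\|\rho\| .$$

Initially the sum is the largest Schmidt weight. By (14) it ends at most $F_{q-1}$. This proves (A).

If Alice has $q$ copies of $\Psi$ instead, the same argument applies with $g$ a polynomial in the components of $\Psi$ alone. Monomials are then orthogonal in both integrals of (1), and the best one, $\Psi_0^{\,q-1}$, gives $q/(q+d-1)$. For $d=2$ this is the bound $1/(q+1)$ quoted above.

Let us turn to the classical message. The building block combines the many-pair method of remote state preparation [6], the ports of Ishizaka and Hiroshima [17], and amplitude amplification [18]. Amplification has been used to construct circuits for port-based measurements [19]. Here it acts on the Preparer's element and shortens the message.

A *stage* has three parameters: a number $N$ of ports, an odd number $r$ of passes, and an integer $L\ge1$. Each port is a maximally entangled state $\Phi$ of two $d$-level registers, one belonging to each photon. Label Alice's internal register $0$ and her port registers $1,\dots,N$. Put $D=d+L-1$.

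Her $N$ ports decompose under Schur–Weyl duality into sectors labelled by Young diagrams. Let $Q$ project on the diagrams whose first row has length at most $L$. In the sector of a given diagram, the nonzero eigenvalues of $\sum_k|\Phi\rangle\langle\Phi|_{0k}$ are $(d+c)/d$, where $c$ is the column index minus the row index of a removable box [20]. On the range of $Q$ they are thus at most $D/d$. Consequently

$$G=\sqrt{d/D}\,\sum_{k=1}^N|k\rangle\,\langle\Phi|_{0k}\,Q\tag{15}$$

is a contraction. It can be realized as one flagged branch of a fixed unitary.

Alice prepares $|0\rangle$ in register $0$, makes a pass, and applies this unitary. In the flagged branch her ports undergo $A=G|\Psi\rangle_0$. Since $\langle\Phi|_{0k}|\Psi\rangle_0=d^{-1/2}\langle\bar\Psi|_k$, we have

$$A^\dagger A=\frac{QJ}{D},\qquad J=\sum_k|\bar\Psi\rangle\langle\bar\Psi|_k ,\tag{16}$$

where $J$ commutes with $Q$ because it is permutation invariant.

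She now alternates this step and its inverse with two reflections. One is about the flagged subspace. The other is about the initial state of all registers except the ports. Neither involves $U$. For each eigenvector of $A^\dagger A$ the process is a rotation in a plane [18]. After $r$ passes, the flagged branch carries, up to a sign, the operator $Af(J)$, where $f$ is the polynomial

$$f(j)=\frac{\sin r\theta_j}{\sin\theta_j},\qquad\sin^2\theta_j=\frac jD .$$

Alice reads the flag and the label $k$. The cutoff $Q$ would by itself distort Bob's state, so she makes one further test. She measures the projector $\Theta$ on those diagrams of the other $N-1$ ports whose first row has length at most $L-1$. The stage succeeds if the flag is raised and this test is passed.

Adding one port adds one box, so $\Theta Q=\Theta$. The operator for success with label $k$ is therefore exactly

$$D^{-1/2}\,\Theta\,f(J'+1)\,\langle\bar\Psi|_k ,\tag{17}$$

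where $J'$ is the analogue of $J$ on the other ports. Alice's port $k$ has been projected on $\bar\Psi$, so Bob's port $k$ is exactly $\Psi$. All labels are equally likely. The success probability $p$ does not depend on $U$, since $\Theta$ is unitarily invariant.

To estimate $p$, put $\mu=N/d$ and assume $2\mu\le D$. The ports start maximally mixed, so $J$ and $J'$ are binomial with parameter $1/d$. By (17),

$$p=(\mu/D)\,\mathbb E\big[\Theta f(J'+1)^2\big].$$

Keep only the terms with $j=J'+1\in[\mu/2,2\mu]$. There $(\mu/D)f(j)^2=(\mu/j)\sin^2r\theta_j\le2$. Using $(\mu/j)\Pr(J'=j-1)=\Pr(J=j)$ gives

$$p\ge\sum_{\mu/2\le j\le2\mu}\Pr(J=j)\sin^2r\theta_j-2\tau,\qquad\tau=\Pr(\Theta=0).\tag{18}$$

On maximally mixed ports, the length of the first row is distributed as the length of the longest weakly increasing subsequence of a uniformly random word [21]. A union bound over positions and letters yields

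$$\tau\le\binom{N-1}{L}\binom{D}{L}d^{-L}\le\Big(\frac{e^2(N-1)D}{dL^2}\Big)^L.\tag{19}$$

Suppose $9\le r\le\sqrt d/2$, so that $d\ge324$. Choose $L=d+1$ and $N=\lceil4d^2/r^2\rceil$. Then $\mu\ge16$, and Chebyshev's inequality puts $J$ in $[\mu/2,2\mu]$ with probability at least $3/4$. In that interval $1\le r\theta_j\le2.02$, so $\sin^2r\theta_j>0.7$. Also $\tau\le(8e^2/81)^{d+1}<0.01$. Hence $p>1/2$.

A perfect scheme is obtained by chaining stages, each with its own ports. Put $q'=\min\{q,\sqrt d\}$, so that $M=d^2/q'^2$. Let $r_1$ be the largest odd integer not exceeding $q'/2$, and $r_{s+1}$ the largest not exceeding $r_s/2$. Alice runs stages with $r_1,r_2,\dots$ passes and stops at the first success. On reaching an index with $r_s<9$, she uses instead the $d$-level version of Popescu's scheme, which takes one pass, has $d^2$ outcomes, and never fails. The total number of passes is at most $q$.

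Her message is the stage number $s$ and the outcome of that stage. By induction $r_s\ge q'/2^s-3$. It follows that every stage, including the last, has at most $100\cdot4^sM$ outcomes. Since each stage succeeds with probability above $1/2$, the mean of $s$ is at most 2, and so its entropy is at most 2 bits. Thus

$$H\le2+\log100+4+\log M<\log M+13 .$$

Now let $q\to\infty$ with $q^2/d\to0$, and fix a small $\eta>0$. Begin with a stage having $L=\lceil\eta d\rceil$, $r$ the largest odd integer below $(1-\eta)q$, and $N=\lceil\pi^2dD/4r^2\rceil$. Then $\mu\to\infty$, so $r\theta_J\to\pi/2$ in probability, while $\tau\to0$ by (19). By (18) this stage succeeds with probability tending to 1. If it fails, run the chain above with $\lfloor\eta q\rfloor$ passes. This gives

$$H\le\log M+\log\frac{\pi^2(1+\eta)}{4(1-\eta)^2}+o(1),$$

and $\eta$ is arbitrary.

It remains to prove the lower bound in (B). The idea is to differentiate the condition of perfection with respect to $U$, a device also used for transformations of unknown unitaries [22].

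After purification, the shared state is a vector $\Omega$. Alice applies a unitary $\mathcal A(U)$ containing $q$ passes and measures orthogonal projectors $\Pi_k$. On receiving $k$, Bob applies an isometry $B_k$. Perfection means

$$\Pi_k\mathcal A(U)B_k\Omega=\Psi\otimes g_k(U),\tag{20}$$

and message $k$ has probability $\|g_k(U)\|^2$. This is at most $\|\langle\Psi|B_k\Omega\|^2$, whose Haar average is $1/d$. So each message has average probability at most $1/d$.

Fix $U_0$ and a set $S$ of messages. Let $a^k_j$ be the component of $B_k\Omega$ along Bob's output vector $U_0|j\rangle$. For any operator $O$ on Alice's side,

$$\sum_j\|Oa_j^k\|^2=\|O\Omega\|^2 .\tag{21}$$

For $j=1,\dots,d-1$, put $U=U_0\exp(z|j\rangle\langle0|-\bar z|0\rangle\langle j|)$. The component of $\Psi$ along $U_0|j\rangle$ is $z+O(|z|^2)$. Taking that component of (20) and applying $\partial/\partial z$ at $z=0$ gives $\Pi_k(\partial_z\mathcal A)\,a^k_j=g_k(U_0)$.

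The derivative of a pass inserts $|j\rangle\langle0|$ in the beams that see $U$ or $U^{-1}$. It inserts $|0\rangle\langle j|$ in the beams that see $U^T$ or $\bar U$. Let $C_t$ and $C_t'$ be the mutually orthogonal projectors on these two sets of beams in pass $t$. Summing over $j$,

$$(d-1)\,g_k=\sum_{t=1}^q\Pi_kY_t\sum_{j=1}^{d-1}\big(|j\rangle\langle0|\otimes C_t+|0\rangle\langle j|\otimes C'_t\big)X_t\,a_j^k,\tag{22}$$

where the unitaries $X_t$ and $Y_t$ do not depend on $j$ or $k$. Put $c_t=\|C_tX_t\Omega\|^2$.

In the part containing $C_t$, the terms with different $j$ are orthogonal before $\Pi_k$ acts. By (21), this part has squared norm at most $c_t$ for each $k$.

For the part containing $C'_t$, put $O_k=\Pi_kY_t(|0\rangle\otimes I)$, so that $\sum_kO_k^\dagger O_k=I$. By the Cauchy–Schwarz inequality and (21), its squared norm is at most

$$(d-1)\sum_{i,j}\|O_k(\langle i|\otimes C_t')X_ta^k_j\|^2=(d-1)\sum_i\|O_k(\langle i|\otimes C_t')X_t\Omega\|^2 .$$

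The sum of these bounds over all $k$ is at most $(d-1)(1-c_t)$.

In the direct sum over $k\in S$, each pass therefore contributes a vector of norm at most

$$\sqrt{c_t|S|}+\sqrt{(1-c_t)(d-1)}\le\sqrt{|S|+d}.$$

The triangle inequality gives, for every $U_0$,

$$\Pr(k\in S)\le\frac{|S|+d}{M_0},\qquad M_0=\frac{(d-1)^2}{q^2}.\tag{23}$$

If $M_0\le d$, then $H\ge\log d\ge\log M-2$. Otherwise put $y=d/M_0<1$, fix $\gamma\ge1$, and rank the messages by decreasing average probability. By (23), a message of rank greater than $\gamma d$ has probability at most $(1+1/\gamma)/M_0$. The other messages have total probability at most $(\gamma+1)y$, and each has probability at most $1/d$. Hence

$$H\ge\log M_0-\log(1+1/\gamma)-(\gamma+1)\,y\log(1/y).\tag{24}$$

Taking $\gamma=1$ and using $M_0\ge M/4$ gives $H>\log M-5$. When $y\to0$ and $d\to\infty$, taking $\gamma=y^{-1/2}$ gives $H\ge\log M-o(1)$. This proves (B).

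One may ask whether repeated passes simply tell Alice the state. They do not. Since $F_n<1$, no finite number of passes determines $\Psi$, and by (A) some entanglement is always needed. In (B) the message says nothing about $\Psi$, and at most $\sqrt d$ passes are used. Learning $\Psi$ to a fixed small error takes of order $d$ passes, up to logarithms [23]. Nor can the extra passes be dispensed with: the case $q=1$ of (A) shows that Popescu's scheme already uses the least entanglement possible in one pass.

Like his method, these schemes need access to the Preparer's element and do not teleport an independent photon. They also assume ideal components. The inverse used in (B) is available if, for example, the Preparer chooses a reflection, which he can do for any $\Psi$. The scheme in (B) shortens the mean message, not the longest one, and it uses much entanglement and very many beams. It is a statement of principle for large $d$. The two-pass arrangement, by contrast, needs only one unbalanced pair and eight detectors.

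To conclude, letting Alice's photon revisit the Preparer makes perfect teleportation cheaper than it can be with a single copy of the state. The least entanglement for polarization is given exactly by (2). The least classical communication is given in every dimension by (3), up to an additive constant. I do not know whether (B) can be achieved with forward passes alone, or how the two savings trade against each other within one scheme.

&nbsp;
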